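\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[The equation $u_n+u_m=w p_1^{z_1} \cdots p_s^{z_s}$ without Baker's method]{Effective finiteness for $u_n+u_m=w p_1^{z_1} \cdots p_s^{z_s}$ without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pink and Ziegler proved that, outside two exceptional cases, the solutions of $u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}$ are effectively bounded when $u_n$ is a non-degenerate binary recurrence with positive discriminant. We give a short proof which needs no estimate for linear forms in logarithms. Its only tools are the box principle, a Wronskian and Liouville's inequality. We also remove a coprimality assumption and correct a sign in one of the exceptional cases.
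\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Bravo and Luca \cite{BL14,BL16} found all powers of two that are sums of two Lucas numbers or of two Fibonacci numbers. Pink and Ziegler \cite{PZ} then obtained an effective finiteness theorem for the equation
\begin{equation}\label{eq:main}
u_n+u_m=w p_1^{z_1}\cdots p_s^{z_s}.
\end{equation}
Here the binary recurrence $\{u_n\}_{n\ge0}$, the integer $w\neq0$ and the distinct primes $p_1,\dots,p_s$ are given, and the unknowns are integers $n\ge m\ge 0$ and $z_1,\dots,z_s\ge0$. Their proof combines the $p$-adic estimate of Bugeaud and Laurent \cite{BuLa} with Matveev's theorem \cite{Mat}. They remark that, following Bravo and Luca, one can work with complex logarithms alone. Variants with more summands or with recurrences of higher order were treated, under various restrictions, in \cite{MR,RM,BRP,GHMV}. All these proofs rest on lower bounds for linear forms in logarithms.

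The proof given here is simpler in two respects. The first is that it uses no such lower bound, nor any other deep theorem. Their place is taken by one qualitative statement, Proposition \ref{prop:approx}, which we prove in full in less than two pages. The second is that the deduction of the theorem becomes very short. It has no $p$-adic analysis, no separate case $n=m$, no discussion of multiplicative dependence, and no distinction between rational and irrational roots.

The statement of Proposition \ref{prop:approx} is due to Baker \cite{Baker}. Other proofs were given by Bombieri \cite{Bom} with the Thue--Siegel method and by Bilu and Bugeaud \cite{BB} with linear forms in two logarithms. Calegari, Dimitrov and Tang \cite[Section~1]{CDT} survey these proofs, note that no easy one was known, and outline a new one based on arithmetic holonomy bounds. We follow Bombieri's plan. The reduction to two numbers by Dirichlet's theorem is his argument, which \cite{CDT} traces back to Stark. The closest earlier work is that of Bombieri and Cohen \cite{BC}, who treat the non-archimedean case and use a Wronskian in place of Dyson's lemma. We claim no novelty for these ingredients. Our version is short because Dirichlet's theorem puts one of the two numbers as close to $1$ as we please. This pays for the crudest estimates everywhere else, so that we can work over $\Z$ and need not adjoin any roots. The three quantities which we compare with $1$ in Section \ref{Sec:Proof} are taken from \cite{BL16} and \cite{PZ}.

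We use the notation of \cite{PZ}. Thus $u_0,u_1\in\Z$ and $u_n=Au_{n-1}+Bu_{n-2}$ for $n\ge2$, with non-zero integers $A$ and $B$. We suppose that $\Delta=A^2+4B>0$, and write $\al,\be$ for the two real roots of $X^2-AX-B$. Then
\begin{equation}\label{eq:binet}
u_n=\frac{a\al^n-b\be^n}{\al-\be},\qquad a=u_1-u_0\be,\quad b=u_1-u_0\al .
\end{equation}
Non-degeneracy means that $ab\al\be\ne0$ and that $\al/\be$ is no root of unity. We may then label the roots so that $|\al|>|\be|$.

\begin{theorem}\label{thm1}
Suppose that $\{u_n\}_{n\ge0}$ is non-degenerate and that $\Delta>0$. There is a constant $C$, effectively computable from $\{u_n\}_{n\ge0}$, $w$ and $p_1,\dots,p_s$, such that every solution of \eqref{eq:main} either satisfies
$$\max\{n,m,z_1,\dots,z_s\}<C$$
or is of one of the following two types.
\begin{enumerate}[\upshape(I)]
\item $\be=\pm1$ and $a\al^m=2b\be^m$.
\item $\be=-1$, the number $x=n-m$ is odd, all prime factors of the integer $\al$ are among $p_1,\dots,p_s$, and for some integers $t_1,\dots,t_s$ we have
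\begin{equation}\label{eq:exceptional}
\frac{w(\al+1)}{a(\al^x+1)}=(\sgn\al)^m\,p_1^{-t_1}\cdots p_s^{-t_s}.
\end{equation}
\end{enumerate}
\end{theorem}

We compare this with \cite[Theorem 1]{PZ}, which we quote from the arXiv version. The assumption $p_i\nmid\gcd(A,B)$ made there is not needed. Type (I) is the first case excluded there, written without logarithms. The second case excluded there is that $\be=-1$ and that \eqref{eq:exceptional}, without the factor $(\sgn\al)^m$, is solvable with $x$ odd and positive. So Theorem \ref{thm1} contains the result of Pink and Ziegler as printed, except possibly when $\be=-1$ and $\al<0$.

In that case their condition has to allow a sign $\pm$, as the example in Section \ref{Sec:Example} shows, and with this correction their result again follows. Nothing is lost by the correction. Indeed, for a solution of type (II), increasing both $n$ and $m$ by $2$ multiplies $u_n+u_m$ by $\al^2$, so one such solution produces infinitely many. Hence Theorem \ref{thm1} gives the printed statement in every instance in which it is true.

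Our constant $C$ is far larger than that of \cite{PZ}. For the numerical resolution of a given equation one should still use their bounds and their algorithm.

Section \ref{Sec:notation} lists the textbook facts that we need. Proposition \ref{prop:approx} is proved in Section \ref{Sec:Thue} and Theorem \ref{thm1} in Section \ref{Sec:Proof}.

\section{Notations and auxiliary results}\label{Sec:notation}

Let $K\subset\R$ be a number field of degree $d$, and let $h$ be the absolute logarithmic Weil height. For $x,y\in K^*$ we have $h(-x)=h(x)$ and
$$h(xy^{\pm1})\le h(x)+h(y),\qquad h(1+x)\le h(x)+\log2,\qquad \bigl|\log|x|\bigr|\le d\,h(x).$$
The length $L(F)$ of a polynomial $F$ is the sum of the absolute values of its coefficients. The first lemma below is a direct consequence of the product formula \cite[Chapter 3]{Wal}. The other two are the standard applications of the box principle; see \cite[Lemma 2.9.1]{BG} and \cite[Chapter II]{Sch}.

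\begin{lemma}[Liouville]\label{lem:liouville}
If $F\in\Z[X,Y]$, $x,y\in K$ and $F(x,y)\ne0$, then
$$\log|F(x,y)|\ge-d\bigl(\log L(F)+h(x)\deg_XF+h(y)\deg_YF\bigr).$$
\end{lemma}

\begin{lemma}[Siegel]\label{lem:siegel}
A system of $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $R\ge1$, has a non-zero integer solution whose entries have absolute value at most $(NR)^{M/(N-M)}$.
\end{lemma}

\begin{lemma}[Dirichlet]\label{lem:dirichlet}
Given $\xi_1,\dots,\xi_k\in\R$ and an integer $Q\ge2$, there are integers $q,v_1,\dots,v_k$ with $1\le q\le Q^k$ and $|q\xi_i-v_i|\le1/Q$ for all $i$.
\end{lemma}

\section{The application of Thue's method}\label{Sec:Thue}

The aim of this section is to show that a product of powers of fixed numbers cannot be exponentially close to $1$ without being equal to $1$. We begin with an auxiliary polynomial.

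\begin{lemma}\label{lem:aux}
Let $q\ge1$ and $4\le\ell\le r$ be integers, and let $x,y$ be non-zero real numbers with $x\ne1$. Then there is a polynomial $F\in\Z[X,Y]$ such that
\begin{enumerate}[\upshape(i)]
\item $\deg_XF<\ell$, $\deg_YF<4q$ and $L(F)\le2^{32qr}$;
\item $(X-1)^{\ell q}$ divides $F(X,X^r)$;
\item $F(x,y)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=4qr$. The indices $i,j$ run over $0\le i<\ell$ and $0\le j<4q$, so that $i+rj<D$. We first look for a non-zero polynomial
$$P(X,Y)=\sum_{i,j}c_{ij}X^iY^j=\sum_jP_j(X)Y^j$$
such that $P(X,X^r)$ vanishes at $1$ to order at least $3\ell q$. This means that
$$\sum_{i,j}c_{ij}\binom{i+rj}{\nu}=0\qquad(0\le\nu<3\ell q).$$
These are $3\ell q$ equations in $4\ell q\le 2^D$ unknowns, with coefficients at most $2^D$. Lemma \ref{lem:siegel} gives a non-zero solution in integers with $|c_{ij}|\le2^{6D}$.

Put $\lambda=y/x^r$ and $f_j=X^{rj}P_j(X)$. Let $J\le4q$ be the number of non-zero $f_j$. Since $\ell\le r$, they have distinct degrees and are linearly independent. In particular $P(X,\lambda X^r)=\sum_j\lambda^jf_j$ is not the zero polynomial. Let $\mu\ge0$ be its order of vanishing at $x$. We claim that $\mu\le2\ell q$.

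The Wronskian $W=\det\bigl(f_j^{(\nu)}\bigr)$, where $0\le\nu<J$ and $f_j\ne0$, is a non-zero polynomial. Its entry $f_j^{(\nu)}$ is $X^{rj-\nu}$ times a polynomial of degree less than $\ell$. Taking these powers of $X$ out of the rows and columns, we see that $W$ has at most $J(\ell-1)$ non-zero roots, counted with multiplicity. On the other hand, replacing one of the non-zero $f_j$ by $\sum_jf_j$, or by $\sum_j\lambda^jf_j$, only multiplies $W$ by a non-zero constant. So $W$ vanishes to order at least $3\ell q-J$ at $1$, and to order at least $\mu-J$ at $x$. As $x\neq0,1$, we get $3\ell q+\mu-2J\le J(\ell-1)$, and therefore
$$\mu\le4q(\ell+1)-3\ell q=\ell q+4q\le2\ell q .$$

Now take
$$F(X,Y)=\sum_{i,j}c_{ij}\binom{i+rj}{\mu}X^iY^j .$$
Then $L(F)\le2^D\cdot2^{6D}\cdot2^D=2^{32qr}$, so (i) holds. For every real $c$ we have
$$F(X,cX^r)=\frac{X^\mu}{\mu!}\Bigl(\frac{\mathrm d}{\mathrm dX}\Bigr)^{\mu}P(X,cX^r).$$
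The choice $c=1$ gives (ii), because $3\ell q-\mu\ge\ell q$. The choice $c=\lambda$ gives (iii).
\end{proof}

\begin{corollary}\label{cor:two}
Let $q\ge1$ and $4\le\ell\le r$ be integers. Let $x,\lambda\in K$ satisfy $|x-1|<1$ and $0<|\lambda-1|<1$, and put $y=\lambda x^r$. Then
$$|x-1|^{\ell q}+|\lambda-1|\ge\exp\Bigl(-d\bigl(50qr+\ell\,h(x)+4q\,h(y)\bigr)\Bigr).$$
\end{corollary}

\begin{proof}
If $x=1$, then $y=\lambda$ and we apply Lemma \ref{lem:liouville} to $Y-1$. Otherwise take $F$ from Lemma \ref{lem:aux} and consider the polynomial
$$F\bigl(1+U,\,(1+V)(1+U)^r\bigr)\in\Z[U,V].$$
By (i) its length is at most $2^{4qr+4q}L(F)\le2^{40qr}$. By (ii) each of its monomials is divisible by $U^{\ell q}$ or by $V$. Substituting $U=x-1$ and $V=\lambda-1$ yields
$$0<|F(x,y)|\le2^{40qr}\bigl(|x-1|^{\ell q}+|\lambda-1|\bigr).$$
The result follows from Lemma \ref{lem:liouville}, since $(32+40)\log2<50$.
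\end{proof}

\begin{proposition}\label{prop:approx}
Let $g_1,\dots,g_k\in K^*$ and $0<\kappa\le1$. There is a constant $C_1$, effectively computable from $d$, $\kappa$ and $g_1,\dots,g_k$, with the following property. Let $H>0$ and $\lambda=\eta g_1^{b_1}\cdots g_k^{b_k}$, where $\eta\in K^*$ and the $b_i$ are integers with $|b_i|\le H$. If
$$0<|\lambda-1|\le e^{-\kappa H},$$
then $H<C_1(1+h(\eta))$.
\end{proposition}

\begin{proof}
Put
$$G=1+\sum_{i=1}^kh(g_i),\qquad\eps=\frac{\kappa}{240dG},\qquad Q=\bigl\lceil6dGe^{\kappa/\eps^2}\bigr\rceil,\qquad C_1=\frac{2Q^{2k+1}}{\eps^2},$$
and suppose that $H\ge C_1(1+h(\eta))$. Then $\kappa H\ge2$, so $|\lambda-1|<1/2$. As $\lambda>0$, we may replace $\eta$ and the $g_i$ by their absolute values.

Apply Lemma \ref{lem:dirichlet} to the numbers $\xi_i=b_i/(\eps H)$. With the resulting $q,v_1,\dots,v_k$ define
$$r=\lceil\eps H/q\rceil,\qquad\ell=\lceil\eps r\rceil,\qquad x=\prod_{i=1}^kg_i^{-v_i},\qquad y=\lambda x^r=\eta\prod_{i=1}^kg_i^{\,b_i-rv_i}.$$
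Since $q\le Q^k$, our assumption on $H$ gives
\begin{equation}\label{eq:r-large}
\frac rQ\ge\frac{2q}{\eps}\bigl(1+h(\eta)\bigr).
\end{equation}
In particular $\eps r\ge4$. Hence $4\le\ell\le2\eps r\le r$ and $\eps H\le qr\le2\eps H$. Moreover
$$|v_i|\le\frac q\eps+1\le\frac{2q}\eps\le\frac rQ,\qquad|b_i-rv_i|\le\frac{\eps H}q\,|q\xi_i-v_i|+|v_i|\le\frac{2r}Q .$$
As $h(\eta)\le r/Q$ by \eqref{eq:r-large}, it follows that $h(x)\le2Gq/\eps$ and $h(y)\le2Gr/Q$. Therefore
\begin{equation}\label{eq:cost}
d\bigl(50qr+\ell\,h(x)+4q\,h(y)\bigr)\le d\Bigl(50+4G+\frac{8G}Q\Bigr)qr\le60dGqr\le\frac{\kappa H}2 .
\end{equation}

Next, $x$ is close to $1$. Indeed,
$$|\log x|\le\frac{|\log y|+|\log\lambda|}r\le\frac{d\,h(y)+1}r\le\frac{3dG}Q\le\frac12e^{-\kappa/\eps^2},$$
so $|x-1|\le 2|\log x|\le e^{-\kappa/\eps^2}$. Since $\ell q\ge\eps rq\ge\eps^2H$, we get $|x-1|^{\ell q}\le e^{-\kappa H}$. Corollary \ref{cor:two} and \eqref{eq:cost} now give $2e^{-\kappa H}\ge e^{-\kappa H/2}$, which contradicts $\kappa H\ge2$.
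\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{Sec:Proof}

All constants in this section, including those implied by $\ll$ and $\gg$, are effectively computable from $\{u_n\}_{n\ge0}$, $w$ and $p_1,\dots,p_s$. Let $K=\Q(\sqrt\Delta)$. Since $|\al|^2>|\al\be|=|B|\ge1$, the number $\theta=\max\{1,|\be|\}/|\al|$ is less than $1$.

Consider a solution which is neither of type (I) nor of type (II), and put $t=n-m$. By \eqref{eq:binet}, equation \eqref{eq:main} reads
\begin{equation}\label{eq:S}
S:=(\al-\be)w\,p_1^{z_1}\cdots p_s^{z_s}=a\al^n+a\al^m-b\be^n-b\be^m .
\end{equation}
Thus $2^{z_i}\ll|\al|^n$ and $z_i\ll n+1$. It suffices to bound $n$, and we may assume $n\ge1$.

We use Proposition \ref{prop:approx} in the following form. Let $\lambda$ be the product of some $\eta\in K^*$ and of powers of $\al,\be,p_1,\dots,p_s$ whose exponents have absolute value $\ll n$. Then for any constant $0<\rho<1$,
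\begin{equation}\label{eq:principle}
0<|\lambda-1|\ll\rho^{\,n}\qquad\text{implies}\qquad n\ll1+h(\eta).
\end{equation}
To see this, let $c\ge1$ bound the constants implied in the hypotheses. Either $c\rho^{n/2}>1$, which bounds $n$, or the proposition applies with $H=cn$ and $\kappa=\min\{1,\log(1/\rho)/(2c)\}$.

\medskip
\noindent\textbf{Step I - We have $n\ll t+1$.}
Suppose first that $\be^t\ne-1$. As $|1+\al^{-t}|\ge1-1/|\al|$ for all $t\ge0$, equation \eqref{eq:S} gives
$$0<\left|\frac S{a\al^n(1+\al^{-t})}-1\right|=\left|\frac{b(\be^n+\be^m)}{a\al^n(1+\al^{-t})}\right|\ll\theta^n .$$
The claim follows from \eqref{eq:principle} with $\eta=(\al-\be)w/\bigl(a(1+\al^{-t})\bigr)$, since $h(\eta)\ll t+1$.

If $\be^t=-1$, then $\be=-1$, $t$ is odd, $\al$ and $a$ are integers, and \eqref{eq:S} becomes
$$(\al+1)w\,p_1^{z_1}\cdots p_s^{z_s}=a\al^m(\al^t+1).$$
If all prime factors of $\al$ were among the $p_i$, this would give \eqref{eq:exceptional}, and the solution would be of type (II). So $\al$ has some other prime factor $p$, and then $p^m\mid w$. Hence $m\ll1$, and again $n\ll t+1$.

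\medskip
\noindent\textbf{Step II - We have $n\ll1$.}
By Step I we may assume that $t\ge1$, and hence that $t\gg n$. Equation \eqref{eq:S} gives
$$\left|\frac S{a\al^n}-1\right|=\left|\frac{a\al^m-b\be^n-b\be^m}{a\al^n}\right|\ll\theta^{\,t}.$$
So \eqref{eq:principle}, with $\eta=(\al-\be)w/a$, bounds $n$ unless $a\al^m=b\be^n+b\be^m$. Suppose that this equality holds. If $\be=\pm1$, then $a\al^m\neq0$ forces $\be^n=\be^m$, and the solution is of type (I). Hence $|\be|\ne1$. Now
$$\frac{a\al^m}{b\be^m}-1=\be^{t}\qquad\text{and}\qquad\frac{a\al^m}{b\be^n}-1=\be^{-t}.$$
We apply \eqref{eq:principle} with $\eta=a/b$ to the first identity if $|\be|<1$, and to the second if $|\be|>1$. This bounds $n$ and completes the proof. \qed

\section{An example}\label{Sec:Example}

We show that the sign in \eqref{eq:exceptional} cannot be omitted. Take $A=-3$, $B=-2$, $u_0=2$ and $u_1=-1$. Then $\Delta=1$, $\al=-2$, $\be=-1$, $a=1$, $b=3$ and
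$$u_n=3(-1)^n-(-2)^n .$$
For every odd $m$ we have $u_{m+1}+u_m=-2^m$. So \eqref{eq:main}, with $w=-1$, $s=1$ and $p_1=2$, has infinitely many solutions. Yet $\gcd(A,B)=1$, the relation $a\al^m=2b\be^m$ would mean $2^m=6$, and for every odd $x>0$ the number
$$\frac{w(\al+1)}{a(\al^x+1)}=\frac1{1-2^x}$$
is negative, and so is not a power of $2$. These solutions are of type (II), with $x=1$, $t_1=0$ and $(\sgn\al)^m=-1$.

\end{document}
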